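# Exact dynamical signatures of demixing in a trapped boson-fermion mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the collisional modes of a Bose-Einstein condensate mixed with a spin-polarized Fermi gas behave when repulsions expel the fermions from the trap center. We work in Thomas-Fermi hydrodynamics. For a dense condensate in a spherical trap, the fermionic monopole frequencies solve an elementary equation, which gives the position, depth and shape of the dip previously found numerically. For the fully coupled mixture in triaxial traps, all but finitely many frequencies fall to one nonzero threshold and rise again in a cusp. A mode becomes soft if and only if the repulsion overcomes the fermionic confinement along exactly one axis. Its frequency then vanishes linearly, with a slope that we calculate.

## I. INTRODUCTION

A Bose-Einstein condensate that repels a degenerate Fermi gas strongly enough drives it out of the region they share [1,2]. In a trap the separation is gradual, and collective modes are among its sharpest probes. Capuzzi, Minguzzi and Tosi [3] computed the collisional spectrum of a spherical mixture numerically. They found that a family of fermionic frequencies falls with increasing repulsion and then turns abruptly upward. They identified the turning point with the vanishing of the central fermion density, at $g_{BF}/g_{BB}=\mu_F/\mu_B$, and found the same feature in the collisionless regime [4].

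Analytical studies of the modes have used weak-coupling or scaling approximations [5], or have treated fully separated clouds [6]. A similar dip was later predicted for condensates that become hollow [7], and was calculated and measured in two-species condensates [8]. To our knowledge, these works do not determine the frequency at the bottom of the dip, which modes take part in it, or when a mode truly goes soft.

We answer these questions in Thomas-Fermi hydrodynamics, the large-cloud theory in which the criterion of Ref. [3] was formulated. We solve the monopole problem for a dense condensate exactly. We then prove the softening and upturn for the fully coupled mixture in anisotropic traps, and show that there are three kinds of dynamical demixing, only one of which has a soft mode. The dip arises from a diverging sound travel time, a mechanism known from acoustic black holes and cusp-shaped bodies [9].

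Section II defines the model and Sec. III locates the transition. Section IV gives the spectrum, and Sec. V discusses the scope of the results. Two appendices complete the proofs.

## II. HYDRODYNAMIC MODEL

The species $\sigma=B,F$ are held at zero temperature in traps $V_\sigma=\frac12m_\sigma\sum_i\omega_{\sigma i}^2x_i^2$. We use the equations of Ref. [3] without their density-gradient terms. Write $g=g_{BB}>0$, $\kappa=g_{BF}/g>0$, $x_+=\max(x,0)$ and $\Phi(e)=(e_+/A)^{3/2}$, where $A=\hbar^2(6\pi^2)^{2/3}/2m_F$. The equilibrium densities obey

$$g\rho_B=(\mu_B-V_B-\kappa g\rho_F)_+,\qquad \rho_F=\Phi(\mu_F-V_F-\kappa g\rho_B).\tag{1}$$

Throughout we assume the local stability condition [2]

$$\eta\equiv\kappa^2g\,\Phi'(\mu_F)=\frac{(m_B+m_F)^2}{2\pi m_Bm_F}\,\frac{k_Fa_{BF}^2}{a_{BB}}<1,\tag{2}$$

where $\hbar^2k_F^2/2m_F=\mu_F$. Eliminating $\rho_B$ turns Eq. (1) into a contraction for $\rho_F$. The solution is therefore unique and continuous. We call the regions occupied by the two species $B$ and $F$, and put $e=A\rho_F^{2/3}$.

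Let $u_\sigma$ be the fluctuation of the local chemical potential in an irrotational mode of frequency $\Omega$. The linearized equations are

$$m_\sigma\Omega^2\delta\rho_\sigma=-\nabla\cdot(\rho_\sigma\nabla u_\sigma),$$

$$\delta\rho_F=\chi\,(u_F-\kappa1_Bu_B),\qquad \delta\rho_B=1_B\,(u_B/g-\kappa\,\delta\rho_F).\tag{3}$$

Here $1_B$ is the indicator of $B$ and $\chi=\Phi'(e)/[1-\kappa^2g\Phi'(e)1_B]$. The squared frequencies are thus the min-max values of $K/M$, with

$$K=\sum_\sigma\int\frac{\rho_\sigma}{m_\sigma}|\nabla u_\sigma|^2,\qquad M=\int_B\frac{u_B^2}{g}+\int_F\chi\,(u_F-\kappa1_Bu_B)^2,\tag{4}$$

over all pairs for which both forms are finite. Constant $u_B$ and $u_F$ give two trivial zeros. We label the remaining values $\Omega_1\le\Omega_2\le\dots$.

## III. EQUILIBRIUM PROFILES AND THE DEMIXING POINT

Put $b=\mu_B-V_B$, $f=\mu_F-V_F$ and $h=f-\kappa b=\epsilon+Q$, where

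$$\epsilon=\mu_F-\kappa\mu_B,\qquad Q=\frac{m_F}{2}\sum_i\alpha_ix_i^2,\qquad \alpha_i=\kappa\frac{m_B}{m_F}\omega_{Bi}^2-\omega_{Fi}^2 .\tag{5}$$

With $H=\min(h,f)$ and $\beta=b-\kappa g\Phi(f)$, we have

$$H_+\le e\le\frac{H_+}{1-2\eta/3},\qquad \beta_+\le g\rho_B\le\frac{\beta_+}{1-\eta}.\tag{6}$$

The first pair follows from $b_+-\kappa g\rho_F\le g\rho_B\le b_+$ and $\kappa^2g\Phi(e)\le2\eta e/3$. The second follows from $0\le\kappa g[\Phi(f)-\rho_F]\le\eta g\rho_B$.

The central fermion density therefore vanishes at $\epsilon=0$, which is the criterion of Ref. [3]. At that point $\beta(0)=\mu_B(1-2\eta/3)>0$, so the center lies inside the condensate. In the part of $F$ near the center, $e=h+\kappa^2g\Phi(e)$, and hence

$$\rho_F=\Phi(h)[1+O(h^{1/2})],\qquad \chi=\Phi'(h)[1+O(h^{1/2})].\tag{7}$$

A sweep of $g_{BF}$ at fixed particle numbers crosses $\epsilon=0$ transversally. The chemical potentials are $C^1$ functions of $\kappa$, since the matrix $\partial N_\sigma/\partial\mu_{\sigma'}$ is $M$ restricted to constants and is positive definite. With a dot for $d/d\kappa$, Eq. (1) gives inside $B$

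$$\dot\rho_F=\chi(\dot\epsilon+V_B+2\kappa g\rho_F),\qquad \dot\rho_B=\dot\mu_B/g-\rho_F-\kappa\dot\rho_F .$$

Outside $B$ it gives $\dot\rho_F=\chi(\dot\epsilon+\mu_B+\kappa\dot\mu_B)$. If $\dot\epsilon\ge0$, conservation of $N_B$ would force $\dot\mu_B\ge0$, and $N_F$ would grow. Hence $\dot\epsilon<0$, and near the transition $\epsilon$ is a positive multiple of $g_{BF}^{dyn}-g_{BF}$.

We assume that no $\alpha_i$ vanishes at $\epsilon=0$, and let $\nu$ be the number of positive ones. The case $\nu=0$ would leave no fermions. As $\epsilon$ becomes negative, three things can happen:

- For $\nu=3$ a cavity opens in the Fermi cloud. This is the case of Ref. [3].
- For $\nu=2$ a channel opens and the cloud becomes a ring.
- For $\nu=1$ the cloud splits into two lobes.

For spherical traps define $R_\sigma^2=2\mu_\sigma/m_\sigma\omega_\sigma^2$, $\gamma=\kappa m_B\omega_B^2/m_F\omega_F^2$ and, when $R_F>R_B$, $\cos\theta=R_B/R_F$. The transition is at $\gamma_c=\sec^2\theta_c$.

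In the dense-condensate limit, $\eta\to0$ at fixed $\gamma$ and $\theta$, we have $\rho_F=\Phi(H)$ and the location is explicit. In units $m_F=\omega_F=R_B=1$,

$$\int r^2(2H)_+^{3/2}dr=\frac{\tan^3\theta_c}{6}+\sec^6\theta_c\int_0^{\theta_c}\cos^2\phi\,\sin^4\phi\,d\phi .$$

For the same number of free fermions, with radius $R_F^0$, this integral is $\pi(R_F^0)^6/32$. Therefore

$$\left(\frac{R_F^0}{R_B}\right)^6=\frac{4\theta_c-\sin4\theta_c}{2\pi\cos^6\theta_c},\qquad \frac{a_{BF}^{dyn}}{a_{BB}}=\frac{2m_F}{m_B+m_F}\,\frac{m_F\omega_F^2}{m_B\omega_B^2}\,\sec^2\theta_c .\tag{8}$$

Here $R_F^0=(48N_F)^{1/6}d_F$ and $R_B=(15N_Ba_{BB}/d_B)^{1/5}d_B$, with $d_\sigma$ the oscillator lengths.

## IV. SPECTRUM OF COLLECTIVE MODES

### A. Exact monopole spectrum for a dense condensate

In $B$ we have $\kappa^2g\chi\le\eta/(1-\eta)$, so dropping $\kappa u_B$ from Eq. (4) changes $M$ by a factor $1+O(\sqrt\eta)$. By Eq. (6), replacing $\rho_F,\chi$ with $\Phi(H),\Phi'(H)$ costs factors $1+O(\eta)$. The min-max principle then shows that the spectrum is that of two independent fluids, with relative error $O(\sqrt\eta)$ uniformly in the mode number and in $\epsilon$.

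We solve the fermionic problem in spherical traps, in units $m_F=\omega_F=R_B=1$. If $R_F\le R_B$, the fermions see a harmonic potential and the known result [10] gives $\Omega^2=\frac43(1-\gamma)n(n+2)$. Otherwise the local Fermi velocity $v=\sqrt{2H}$ is given by

$$v^2=\begin{cases}2\epsilon+(\gamma-1)r^2,&r<1,\\ \sec^2\theta-r^2,&r>1,\end{cases}\qquad 2\epsilon=\sec^2\theta-\gamma .$$

Monopole modes obey $-(r^2v^3u')'=3\Omega^2r^2vu$. Introduce the flight time $\xi=\int_1^r dr/v$, and put $w=rv$ and $\psi=wu$. Then

$$-\psi_{\xi\xi}+(w_{\xi\xi}/w)\,\psi=3\Omega^2\psi .$$

Wherever $v^2=\text{const}+\alpha r^2$, we have $r_\xi=v$ and $v_\xi=\alpha r$, so that $w_{\xi\xi}=4\alpha w$. At $r=1$ we have $w=\tan\theta$, and $w_\xi$ jumps by $-\gamma$. The potential is therefore a step plus a delta well:

$$\frac{w_{\xi\xi}}{w}=-\gamma\cot\theta\;\delta(\xi)+\begin{cases}4(\gamma-1),&-S<\xi<0,\\-4,&0<\xi<\theta.\end{cases}\tag{9}$$

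For $\gamma>1$ and either sign of $\epsilon$, the flight time through the overlap region is

$$S=\frac{1}{2\sqrt{\gamma-1}}\,\ln\frac{(\tan\theta+\sqrt{\gamma-1})^2}{2|\epsilon|}.\tag{10}$$

For $\gamma<1$ it is $S=\arctan(\sqrt{1-\gamma}\cot\theta)/\sqrt{1-\gamma}$. Since $w$ vanishes linearly in $\xi$ at both ends, finiteness of $K$ requires $\psi=0$ there. Matching sines at $\xi=0$ gives the spectrum.

**Result 1.** *In the dense-condensate limit with $R_F>R_B$, the fermionic monopole frequencies on both sides of the transition are the nonzero roots of*

$$\boxed{\,p\cot pS+s\cot s\theta=\gamma\cot\theta\,},\qquad p^2=3\Omega^2-4(\gamma-1),\quad s^2=3\Omega^2+4 .\tag{11}$$

The equation is understood as multiplied through by $\sin(pS)\sin(s\theta)/p$. At $\gamma=0$ it reduces to $\sin(s\pi/2)=0$, which is the spectrum of Ref. [10].

At $\epsilon=0$ the time $S$ is infinite, and the spectrum is continuous above

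$$\Omega_c=\frac{2}{\sqrt3}\,\omega_F\tan\theta_c .\tag{12}$$

By Sturm's theorem, the number of levels below $\Omega_c$ equals the number of zeros of the solution at $\Omega_c$. That solution is $\sin[2\sec\theta_c\,(\theta_c-\xi)]$ for $\xi>0$ and is linear for $\xi<0$. Put $\phi=2\theta_c\sec\theta_c$ and $\phi_0=\arctan(2\sin\theta_c)$. The linear part has a zero when $\sin\phi\,\sin(\phi-\phi_0)>0$, so there are $\lceil(\phi-\phi_0)/\pi\rceil$ zeros in all. One level is the trivial mode $\Omega=0$. The number of physical modes below $\Omega_c$ is thus

$$n_*=\lceil\Theta/\pi\rceil-1,\qquad \Theta=2\theta_c\sec\theta_c-\arctan(2\sin\theta_c).\tag{13}$$

The function $\Theta$ is increasing and equals $\pi$ at $\theta_c=\pi/3$. Hence *every fermionic monopole frequency reaches $\Omega_c$ if and only if $\gamma_c\le4$*. By Eq. (8) this means

$$R_F^0/R_B\le(128/3+16\sqrt3/\pi)^{1/6}\simeq1.93 .$$

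To find the shape of the dip, let $Y=\gamma\cot\theta-s\cot s\theta$, and let $S_0$ be the value of $1/Y$ at $p=\epsilon=0$. It is finite unless $\Theta/\pi$ is an integer. The roots near threshold satisfy $pS=j\pi+\arctan(p/Y)$ with $j=1,2,\dots$, which gives

$$\Omega_{n_*+j}^2=\Omega_c^2+\frac{\pi^2j^2\omega_F^2}{3(S-S_0)^2}+O(S^{-5}).\tag{14}$$

Here the index counts fermionic monopole modes only. If $\Theta/\pi$ is an integer, $Y=O(p^2)+O(\epsilon)$ and instead $pS\to(j-\frac12)\pi$.

Now differentiate the root condition with respect to $\epsilon$. The term $dS/d\epsilon\simeq-1/(2\sqrt{\gamma_c-1}\,\epsilon)$ dominates, because $\gamma$ and $\theta$ have bounded derivatives. Each of these frequencies therefore decreases strictly just before $g_{BF}^{dyn}$ and increases strictly just after it, with infinite slope on both sides.

For the Li mixture of Ref. [3] with $N_B=2.4\times10^7$ and $N_F=10^4$, one has $\eta\simeq0.002$ at the transition. The formulas give $\gamma_c\simeq1.50$, $a_{BF}^{dyn}\simeq0.32$ nm, $\Omega_c\simeq0.82\,\omega_F$ and $n_*=0$. A small condensate has large $\gamma_c$ and $n_*>0$. This agrees qualitatively with the observation in Ref. [3] that only the higher modes dip when $N_B=N_F$.

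### B. Fully coupled mixture in anisotropic traps

We now allow any $\eta<1$ and any $\nu$. Evaluate the $\alpha_i$ at the transition, put $q(\hat n)=\frac12\sum_i\alpha_in_i^2$, and let $\Sigma$ be the part of the unit sphere where $q>0$. Let $\tau_0(\Omega)\le\tau_1(\Omega)\le\dots$ be the eigenvalues of the angular form

$$T[\psi]=\int_\Sigma\Big[q^{3/2}\big(|\nabla_\Sigma\psi|^2+4\psi^2\big)-\tfrac32\Omega^2q^{1/2}\psi^2\Big]\tag{15}$$

relative to the norm $\|\psi\|^2=\int_\Sigma q^{3/2}\psi^2$. They decrease strictly with $\Omega$, and $\tau_0(0)=4$. Define $\Omega_c>0$ by $\tau_0(\Omega_c)=0$, and put $k_j=\sqrt{(-\tau_j)_+}$. These quantities depend only on the three numbers $\alpha_i$.

**Result 2.** *Let $\mathcal N(\Omega)$ be the number of modes of the coupled mixture below $\Omega$. As $\epsilon\to0$ from either side,*

$$\mathcal N(\Omega)=\frac{\ln(1/|\epsilon|)}{2\pi}\sum_jk_j(\Omega)+O(1),\tag{16}$$

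*uniformly for bounded $\Omega$. At $\epsilon=0$, $\mathcal N$ is finite for $\Omega\le\Omega_c$ and infinite for $\Omega>\Omega_c$.*

The proof is in Appendix A. To extract individual frequencies, note that $\tau_0$ has multiplicity $n_\Sigma$, the number of components of $\Sigma$. This is 2 for $\nu=1$ and 1 otherwise. If $\psi_0$ is a lowest eigenfunction at $\Omega_c$, first-order perturbation theory gives

$$\tau_0\simeq-\frac{\Omega^2-\Omega_c^2}{D},\qquad D=\frac23\,\frac{\int_\Sigma q^{3/2}\psi_0^2}{\int_\Sigma q^{1/2}\psi_0^2}.$$

Inverting Eq. (16), we obtain for every $n$ above some $n_0$ and sufficiently small $|\epsilon|$

$$\Omega_n^2=\Omega_c^2+D\left[\frac{2\pi\,(n+O(1))}{n_\Sigma\ln|\epsilon|}\right]^2,\tag{17}$$

with the $O(1)$ bounded independently of $n$. At $\epsilon=0$ these min-max values equal $\Omega_c^2$. Thus all but finitely many branches have a strict, cusp-shaped minimum exactly at $g_{BF}/g_{BB}=\mu_F/\mu_B$.

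In spherical traps $q=\frac12(\gamma_c-1)\omega_F^2$ is constant, and the proof applies to each angular momentum $l$ separately. The thresholds are

$$\Omega_{c,l}^2=\frac{l(l+1)+4}{3}\,(\gamma_c-1)\,\omega_F^2 .\tag{18}$$

In particular, Eq. (12) remains exact when the fermions deform the condensate. Only the relation between $\theta_c$ and the particle numbers changes.

### C. The soft mode

Suppose $\nu=1$, with $\alpha_z>0$. For small $\epsilon>0$ the two lobes are joined by a thin neck and form a resonator of the kind studied by Rayleigh [11]. Measure lengths in units of $(2\epsilon/m_F\alpha_z)^{1/2}$ and put $c_i=\alpha_z/|\alpha_i|$. Then

$$h/\epsilon=1+z^2-x^2/c_x-y^2/c_y .$$

Steady flow through the neck can be found in ellipsoidal coordinates, which are known to separate trapped-gas hydrodynamics [12]. These coordinates are the three roots $\zeta$ of

$$\frac{x^2}{\zeta+c_x}+\frac{y^2}{\zeta+c_y}+\frac{z^2}{\zeta-1}=1,$$

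and $h/\epsilon$ is their product divided by $c_xc_y$. For a function $U$ of the largest root alone, the equation $\nabla\cdot(h^{3/2}\nabla U)=0$ therefore reduces to $(\zeta^{3/2}\sqrt P\,U')'=0$, where $P=(\zeta+c_x)(\zeta+c_y)(\zeta-1)$. The solution tending to $\pm\frac12$ in the two lobes is

$$U=\frac{\operatorname{sgn}z}{2I}\int_1^\zeta\frac{dt}{t^{3/2}\sqrt{P(t)}},\qquad I=\int_1^\infty\frac{dt}{t^{3/2}\sqrt{P(t)}}.\tag{19}$$

It is smooth across the waist $z=0$, where $\zeta-1\simeq z^2/[1-x^2/(1+c_x)-y^2/(1+c_y)]$. The flux of $(h/\epsilon)^{3/2}\nabla U$ through the waist is

$$\mathcal G=\frac{1}{I\sqrt{(1+c_x)(1+c_y)}}\int_{\rm waist}\frac{(1-x^2/c_x-y^2/c_y)^{3/2}\,dx\,dy}{[1-x^2/(1+c_x)-y^2/(1+c_y)]^{1/2}}.\tag{20}$$

For axial symmetry put $c_x=c_y=\sinh^2\vartheta$. Then $I=2(1-2\vartheta/\sinh2\vartheta)/\sinh^2\vartheta$, and the waist integral is $2\pi\cosh\vartheta\,\sinh^{-3}\vartheta\int_0^\vartheta\sinh^4\phi\,d\phi$. This gives

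$$\mathcal G=\frac{\pi}{16}\,\frac{\sinh4\vartheta-8\sinh2\vartheta+12\vartheta}{\sinh2\vartheta-2\vartheta}.\tag{21}$$

In physical units the conductance of the neck is

$$G=\frac1{m_F}\int\Phi(h)|\nabla U|^2=\frac{2\,\mathcal G\,\epsilon^2}{3\pi^2\hbar^3\sqrt{\alpha_z}}.\tag{22}$$

**Result 3.** *For $\nu=2$ or $3$, the lowest frequency $\Omega_1$ stays bounded away from zero through the transition. For $\nu=1$ this holds for $\Omega_2$, while $\Omega_1=0$ for $\epsilon\le0$ and*

$$\Omega_1=\epsilon\left[\frac{8\,\mathcal G}{3\pi^2\hbar^3\sqrt{\alpha_z}\,X}\right]^{1/2}\big[1+O(\epsilon^{1/2})\big]\qquad(\epsilon\to0^+).\tag{23}$$

*Here $X=\int_F\chi=(\partial N_F/\partial\mu_F)_{\mu_B}$, which is finite and nonzero at the transition.*

Appendix B proves this by matching upper and lower bounds. The soft mode carries fermions from one lobe to the other, and its frequency is linear in $g_{BF}^{dyn}-g_{BF}$. It requires the two traps to have different shapes, since $\nu=3$ whenever $\omega_{Bi}/\omega_{Fi}$ is the same along all axes.

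## V. SUMMARY AND OUTLOOK

The softening and upturn observed in Ref. [3] are exact properties of the large-cloud hydrodynamic spectrum. For a dense spherical condensate, Eqs. (8) and (11)–(14) give the fermionic monopole spectrum across demixing in elementary terms. For the coupled mixture in anisotropic traps, the dip marks the formation of a continuum at a calculable nonzero frequency. No mode softens completely when the fermions form a shell or a ring. When they split into two lobes, exactly one does.

These results assume $\eta<1$, nonzero curvatures $\alpha_i$ and collisional dynamics. They omit the gradient terms retained in the numerical work of Ref. [3]. A dimensional estimate, which is not part of the proofs, suggests that those terms round the singularities for $|\epsilon|\lesssim\hbar\sqrt{|\alpha_i|}$. Since Eq. (17) approaches its limit only logarithmically, small clouds should show minima well above $\Omega_c$. The power law (23) should be easier to observe.

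## APPENDIX A: COUNTING THE MODES

Constants $C$ below are independent of $\epsilon$. We use the fact that $\mathcal N(\Omega)$ is the largest dimension of a subspace on which $K-\Omega^2M<0$.

**Regular regions.** Call a region regular if it is covered by finitely many bi-Lipschitz images of the unit cube, in each of which the weights of $K$ and $M$ are comparable to $(1,1)$, $(z,1)$ or $(z^{3/2},z^{1/2})$. On the cube, the Cauchy-Schwarz inequality shows that a layer $z<\delta$ contributes at most $C\delta^{1/2}(K+M)$ to $M$. Rellich's theorem applies to the rest, so the spectrum is discrete (see also Ref. [13]).

A regular region thus has a bounded number of modes below any fixed frequency. If it is connected, it also obeys a Poincaré inequality. Both statements are uniform when the patches are. By Eq. (6), the following regions are uniformly regular for small $\epsilon$.

(i) *The condensate.* Convexity of $\Phi$ gives, wherever $\beta=0$,

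$$-\tfrac12\mathbf r\cdot\nabla\beta=\mu_B-\kappa g[\Phi(f)+\Phi'(f)(\mu_F-f)]\ge\beta(0)>0 .$$

So $B$ is star-shaped, and $\beta$ vanishes linearly on its boundary.

(ii) *The part of $F$ outside a small fixed ball.* Both $h$ and $f$ have nonzero gradients there. Their zero sets meet transversally, because at $\epsilon=0$ one has $\mathbf r\cdot\nabla h=0\ne\mathbf r\cdot\nabla f$ on the intersection.

The same compactness argument applies to $\Sigma$, since $q$ vanishes linearly on its boundary. Hence $T$ has discrete spectrum. Moreover, for bounded $\Omega$ there is a $C_0$ such that $T[\psi]+C_0\|\psi\|^2$ controls each of the three terms in Eq. (15).

**Reduction to a cone.** Rescale the axes by factors $1+O(\epsilon)$ so that the $\alpha_i$ take their critical values. Let $Q^+$ be the sum of the positive terms of $Q$, and multiply the corresponding coordinates by $(1+\epsilon/Q^+)^{1/2}$. In the new coordinates, $h=m_Fr'^2q(\hat n')$ exactly.

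Divide $F$ into a core, a conical part $\Lambda|\epsilon|^{1/2}<r'<r_0$, and an outer part. Here $\Lambda$ is large and $r_0$ is small, and both are fixed. On the conical part $Q^+\ge r'^2/C$, so the Jacobian matrix is $1+O(\epsilon/r'^2)$.

Dilating the core by $|\epsilon|^{-1/2}$ multiplies the fermionic $K$ and $M$ by the same factor. It also maps the core onto one of two fixed regular regions, according to the sign of $\epsilon$.

For an upper bound on $\mathcal N$, use on the conical part

$$(u_F-\kappa u_B)^2\le(1+r')u_F^2+(1+1/r')\kappa^2u_B^2,$$

together with $\chi\le Cr'$. Elsewhere use $(u_F-\kappa1_Bu_B)^2\le2u_F^2+2\kappa^21_Bu_B^2$. Then drop continuity across the two cuts. The condensate, the core and the outer part decouple, and they contribute $O(1)$ modes.

For a lower bound, take $u_B=0$ and $u_F$ supported in the conical part. In both cases only that part remains to be counted.

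**Separation of variables.** Put $t=\ln(r'/\Lambda|\epsilon|^{1/2})$, which ranges over $(0,L)$ with $L=\frac12\ln(1/|\epsilon|)+O(1)$. Write $u_F=r'^{-2}\psi(t,\hat n')$. Up to a constant factor, the leading terms of Eq. (7) give

$$K-\Omega^2M=\int_0^L\big(\|\partial_t\psi\|^2+T[\psi]\big)\,dt-2\Big[\|\psi\|^2\Big]_0^L .\tag{A1}$$

All neglected terms are of relative order $r'+|\epsilon|/r'^2$. Their sum is therefore bounded by

$$\int_0^L W\big(\|\partial_t\psi\|^2+T[\psi]+C_0\|\psi\|^2\big)\,dt,\qquad W=\delta\,(e^{-t}+e^{t-L}),$$

where $\delta$ can be made arbitrarily small by the choice of $\Lambda$ and $r_0$. Expanding $\psi$ in eigenfunctions of $T$ places the true form between the direct sums of the one-dimensional forms

$$J_j^\pm=\int_0^L\Big[(1\pm W)\phi'^2+\tau_j\phi^2\pm W(\tau_j+C_0)\phi^2\Big]dt-2\big[\phi^2\big]_0^L .\tag{A2}$$

Since $2\phi(L)^2\le\frac12\int\phi'^2+C\int\phi^2$, these forms are nonnegative once $\tau_j$ exceeds a fixed constant. Only a bounded number of channels remains. In each of them impose $\phi(0)=\phi(L)=0$, which changes its count by at most two.

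The Cauchy-Schwarz inequality now gives $\phi(t)^2\le2e^{t/2}\int_0^Le^{-t_1/2}\phi'(t_1)^2dt_1$. Hence

$$\int e^{-t}\phi^2\le4\int e^{-t/2}\phi'^2,$$

and likewise from the other end. We may therefore replace $J_j^\pm$ by

$$\int(Z_\pm\phi'^2+\tau_j\phi^2)\,dt,\qquad Z_\pm=1\pm C\delta\,(e^{-t/2}+e^{(t-L)/2}),$$

choosing $\delta$ so that $Z_->\frac12$. If $\tau_j\ge0$ there is no negative direction.

If $\tau_j=-k_j^2$, change variable by $d\tilde t=dt/Z_\pm$. The form becomes $\int(\phi_{\tilde t}^2-k_j^2Z_\pm\phi^2)\,d\tilde t$ on an interval of length $L+O(1)$. Because $Z_-\le1\le Z_+$, replacing $Z_\pm$ by 1 weakens each bound in the permitted direction. Both counts are then $k_jL/\pi+O(1)$. Summing over $j$ proves Eq. (16).

At $\epsilon=0$ there is no core and the interval is a half-line. The same comparison gives a finite count if $\tau_0\ge0$ and an infinite count otherwise.

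## APPENDIX B: BOUNDS ON THE LOWEST FREQUENCIES

**A uniform Poincaré inequality.** Let $u$ be supported near the center. Expand $\int_F h^{3/2}|\nabla u+u\nabla Q^+/2h|^2\ge0$ and integrate the cross term by parts. Since $\nabla h\cdot\nabla Q^+=|\nabla Q^+|^2$, the terms in $h^{-1/2}$ cancel, leaving the Hardy inequality

$$\int h^{3/2}|\nabla u|^2\ge\tfrac12(\nabla^2Q^+)\int h^{1/2}u^2\tag{B1}$$

for every $\epsilon$. The boundary term vanishes on $h=0$ for smooth $u$, and smooth functions are dense. For $\nu=1$ it also vanishes on $z=0$, so Eq. (B1) holds separately in the halves $F_\pm=F\cap\{\pm z>0\}$.

Fix a smooth cutoff $0\le\varphi\le1$ that equals 1 on a small ball and is supported where $H=h$. For $\nu\ge2$, the part of $F$ outside that ball is connected and regular. Let $\bar u$ be the mean of $u_F$ on it, and let $\bar u_B$ be the mean of $u_B$ on $B$. Apply Eq. (B1) to $\varphi(u_F-\bar u)$, and the Poincaré inequality to the outer part and to $B$. This gives

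$$\int_B(u_B-\bar u_B)^2+\int_F\chi\,(u_F-\bar u)^2\le CK.\tag{B2}$$

For $\nu=1$ the same inequality holds with separate means $\bar u_\pm$ on $F_\pm$.

Setting all the means to zero gives $M\le CK$. This takes two linear conditions for $\nu\ge2$ and three for $\nu=1$, so the min-max principle bounds $\Omega_1$ or $\Omega_2$, respectively, from below. For $\nu=1$ and $\epsilon\le0$ the lobes are disjoint, and hence $\Omega_1=0$.

**Upper bound for $\nu=1$, $\epsilon>0$.** Take $u_F=U$ and $u_B=0$. This pair is odd in $z$ and therefore $M$-orthogonal to the constants. From Eq. (19), for $r\gg\epsilon^{1/2}$,

$$\tfrac12-|U|=O(\epsilon^2/r^4),\qquad |\nabla U|=O(\epsilon^2/r^5).$$

Equations (6) and (7) give $\rho_F\le\Phi(h)(1+Ch^{1/2})$ throughout $F$. It follows that $K\le G[1+O(\epsilon^{1/2})]$ and $M=X/4+O(\epsilon^2|\ln\epsilon|)$. Thus

$$\Omega_1^2\le\frac{4G}{X}\,[1+O(\epsilon^{1/2})].$$

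**Lower bound.** The current $\mathbf j=\Phi(h)\nabla U/m_F$ is divergence-free, vanishes on $h=0$ and carries total flux $G$. On the support of $\nabla\varphi$ it satisfies $|\mathbf j|\le C\epsilon^2\chi$. Integration by parts and Eq. (B2) give, for any admissible pair,

$$\int\varphi\,\mathbf j\cdot\nabla u_F=-\int u_F\,\mathbf j\cdot\nabla\varphi=G\,(\bar u_+-\bar u_-)+O(\epsilon^2K^{1/2}).$$

On the support of $\varphi$ we have $\rho_F\ge\Phi(h)$, so the left side is at most $(GK)^{1/2}$ in magnitude. Since $G$ is of order $\epsilon^2$,

$$|\bar u_+-\bar u_-|\le(K/G)^{1/2}[1+O(\epsilon)].$$

If the pair is $M$-orthogonal to the constants, subtracting constants can only increase $M$. Subtract $\bar u_B$ from $u_B$ and $(\bar u_++\bar u_-)/2$ from $u_F$. The triangle inequality and Eq. (B2) then give

$$M^{1/2}\le\tfrac12X^{1/2}|\bar u_+-\bar u_-|+CK^{1/2}.$$

Hence $\Omega_1^2\ge(4G/X)[1-O(\epsilon)]$. With the upper bound and Eq. (22), this proves Eq. (23).

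## References

[1] K. Mølmer, Phys. Rev. Lett. **80**, 1804 (1998); N. Nygaard and K. Mølmer, Phys. Rev. A **59**, 2974 (1999).

[2] L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053605 (2000).

[3] P. Capuzzi, A. Minguzzi, and M. P. Tosi, Phys. Rev. A **67**, 053605 (2003), arXiv:cond-mat/0301522.

[4] P. Capuzzi, A. Minguzzi, and M. P. Tosi, Phys. Rev. A **68**, 033605 (2003).

[5] A. Minguzzi and M. P. Tosi, Phys. Lett. A **268**, 142 (2000); X.-J. Liu and H. Hu, Phys. Rev. A **67**, 023613 (2003).

[6] B. Van Schaeybroeck and A. Lazarides, arXiv:0804.1759; B. Huang, arXiv:2004.09227.

[7] K. Padavić, K. Sun, C. Lannert, and S. Vishveshwara, arXiv:1612.05809; K. Sun, K. Padavić, F. Yang, S. Vishveshwara, and C. Lannert, arXiv:1712.04428.

[8] A. Wolf *et al.*, arXiv:2110.15247; Z. Huang *et al.*, arXiv:2503.12318.

[9] M. A. Mironov, Sov. Phys. Acoust. **34**, 318 (1988); S. A. Nazarov, C. R. Mécanique **335**, 751 (2007); S. A. Nazarov and J. Taskinen, arXiv:1807.00514.

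[10] G. M. Bruun and C. W. Clark, arXiv:cond-mat/9905263; M. Amoruso, I. Meccoli, A. Minguzzi, and M. P. Tosi, arXiv:cond-mat/9907370.

[11] Lord Rayleigh, *The Theory of Sound*, Vol. II (Macmillan, London, 1896), Chap. XVI.

[12] A. Csordás and R. Graham, Phys. Rev. A **59**, 1477 (1999).

[13] B. Opic and A. Kufner, *Hardy-type Inequalities* (Longman, Harlow, 1990).
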